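\documentclass[a4paper,british]{amsart}
\usepackage{babel,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\hch}{\widehat{\operatorname{ch}}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
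\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\title{Projectively flat klt varieties and Bieberbach's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Greb, Kebekus and Peternell, a projective klt space whose
cotangent sheaf is semistable and attains equality in the Bogomolov-Gieseker
inequality is a quasi-\'etale quotient of an Abelian variety. We give a proof
whose only deep ingredient is the correspondence between semistable sheaves and
flat bundles. An observation of Druel removes the first Chern class. We then
construct the Abelian variety directly, by integrating multivalued vector fields
through the singularities. This replaces maximally quasi-\'etale covers, the
Lipman-Zariski conjecture and the Calabi conjecture by classical complex
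analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equality in the Bogomolov-Gieseker inequality}

Consider a complex projective manifold $X$ of dimension $n \geq 2$, polarised by
an ample divisor $H$. Semistability of $\Omega^1_X$ forces the inequality
\[
  \frac{n-1}{2n} \cdot c_1(X)^2 \cdot [H]^{n-2} \leq c_2(X) \cdot [H]^{n-2}.
\]
Jahnke and Radloff showed in \cite{JR13} that the two sides can then agree only
if $X$ is an \'etale quotient of an Abelian variety. Greb, Kebekus and Peternell
extended this to singular varieties.

\begin{thm}[{Characterisation of quasi-Abelian varieties,
    \cite[Thm.~1.2]{GKP21}}]\label{thm:main}
  Let $H$ be an ample divisor on a projective klt space $X$ of dimension
  $n \geq 2$. If $\Omega^{[1]}_X$ is $H$-semistable and
  \begin{equation}\label{eq:BG}
    \frac{n-1}{2n} \cdot \hc_1\bigl(\Omega^{[1]}_X\bigr)^2 \cdot [H]^{n-2}
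    = \hc_2\bigl(\Omega^{[1]}_X\bigr) \cdot [H]^{n-2},
  \end{equation}
  then $X \cong A/G$, where $A$ is an Abelian variety, $G$ is a finite group and
  $A \to X$ is quasi-\'etale. In particular, $X$ has at worst quotient
  singularities.
\end{thm}

\subsection{Earlier proofs}

The starting point is the correspondence between semistable sheaves and flat
bundles, Theorem~\ref{thm:flat} below, which makes the tangent bundle of
$X_{\reg}$ projectively flat. Two tasks remain.
\begin{itemize}
\item One has to show that $K_X \equiv 0$. This occupies most of \cite{GKP21},
  where it involves extremal contractions, Shafarevich maps, abundance and
  Abelian group schemes. Druel recently proved that a projectively flat tangent
  bundle carries a holomorphic connection, and pointed out that this shortens
  the arguments of \cite{JR13, GKP21} considerably, \cite[Thm.~1.4 and
  Rem.~1.5]{Dru26}. He also obtains a characterisation of torus quotients among
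  compact K\"ahler klt varieties, \cite[Thm.~1.2]{Dru26}. For manifolds whose
  tangent bundle is trivial up to a twist, see also \cite[Thm.~3.1]{Sar26}.

\item One has to prove Theorem~\ref{thm:main} when $K_X \equiv 0$. In
  \cite{GKP21} this case is quoted from Lu and Taji, \cite[Thm.~1.2]{LT18}, who
  build on \cite{GKP16}. It requires three further theorems: the existence of
  maximally quasi-\'etale covers, which rests on the minimal model program
  through \cite{Xu14}; the Lipman-Zariski conjecture for klt spaces,
  \cite[Thm.~6.1]{GKKP11}; and Yau's solution of the Calabi conjecture.
\end{itemize}
After Druel's observation, the weight of the proof lies in the second task.

\subsection{Main result of this paper}

We prove Theorem~\ref{thm:main} without these three theorems, and without any
decomposition theorem or extension theorem for differential forms. For the first
task we use Druel's result, which we prove in a few lines in
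Section~\ref{sec:proj}. Our contribution is an elementary proof of the following
statement, which settles the second.

\begin{thm}[Unitary flat subsheaves of the tangent sheaf]\label{thm:unitary}
  Let $X$ be a projective klt space of dimension $n \geq 2$ such that the
  canonical bundle of $X_{\reg}$ is unitary flat.
  \begin{enumerate}
  \item\label{il:split} If a subsheaf $\sU \subseteq \sT_{X_{\reg}}$ is unitary
    flat with irreducible monodromy, then it is a direct summand.
  \item\label{il:torus} If $\sT_{X_{\reg}}$ is unitary flat, then the conclusion
    of Theorem~\ref{thm:main} holds.
  \end{enumerate}
\end{thm}

The simplification is thus one of the whole argument, counting the results on
which it depends. No special case of Theorem~\ref{thm:main} is quoted, and no
result of \cite{GKP21} is used.

\subsection{Strategy of proof}

The flat sections of $\sU$ are multivalued vector fields with unitary monodromy.
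The sizes of the Taylor coefficients of their flows are therefore single-valued
plurisubharmonic functions on $X_{\reg}$, and the maximum principle bounds them
near $X_{\sing}$. As a result, the flows continue through the singularities and
exist for all time. Averaging the Fubini-Study form along them yields a
projection onto $\sU$. If $\sU$ is the full tangent bundle, the flows define a
map $\bC^n \to X$, which turns out to be the quotient by a crystallographic
group. The klt assumption enters Theorem~\ref{thm:unitary} only through the
finiteness of a volume.

Several steps adapt classical ideas. The control of a radius of convergence by
plurisubharmonic functions goes back to Hartogs. The proof that the vector
fields commute is modelled on Wang's theorem on parallelisable K\"ahler
manifolds, \cite{Wan54}. Splitting off vector fields by contraction with a
K\"ahler class is familiar from the work of Lichnerowicz, \cite{Lic67}; we use
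averaging in place of Hodge theory. For flat subbundles of the tangent bundle of
a compact K\"ahler manifold, compare \cite[Sect.~4]{DPPT24}.

\section{Conventions, notation, and standard facts}

\subsection{Global conventions}

We work over $\bC$. A \emph{klt space} is a normal variety $X$ that admits an
effective $\bQ$-divisor $\Delta$ for which $(X,\Delta)$ is klt. This includes klt
varieties, where $\Delta = 0$, but $K_X$ need not be $\bQ$-Cartier. A finite
surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale
in codimension one. We write $\Omega^{[1]}_X$ for the double dual of
$\Omega^1_X$, and $\sT_X$ for its dual. Stability always means slope stability
with respect to $H$. Sheaves on $X_{\reg}$ are viewed as analytic sheaves.

Throughout this section, $X \subseteq \bP^N$ is a projective klt space of
dimension $n \geq 2$ and $H$ is an ample divisor on $X$.

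\subsection{\texorpdfstring{$\bQ$}{Q}-Chern classes}\label{ssec:chern}

Let $S$ be the intersection of $n-2$ general members of $|mH|$, where $m \gg 0$.
This is a normal surface with quotient singularities, hence $\bQ$-factorial, and
it meets $X_{\sing}$ in a finite set. A reflexive sheaf $\sF$ on $X$ defines an
orbifold vector bundle on $S$, by reflexive pull-back to smooth uniformising
charts. Up to the factor $m^{n-2}$, the numbers $\hc_1(\sF) \cdot [H]^{n-1}$,
$\hc_1(\sF)^2 \cdot [H]^{n-2}$ and $\hc_2(\sF) \cdot [H]^{n-2}$ are the
corresponding Chern numbers of this bundle; see \cite[Sect.~2]{LT18}. As usual,
$\hch_2 = \frac{1}{2} \hc_1^{\,2} - \hc_2$. The following consequence of the
Bogomolov-Gieseker inequality is well known.

\begin{lem}[Subsheaves of slope zero]\label{lem:sub}
  Let $\sF$ be reflexive and semistable of slope zero, with
  $\hch_2(\sF) \cdot [H]^{n-2} = 0$. If $\sU \subseteq \sF$ is saturated and of
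  slope zero, then $\hch_2(\sU) \cdot [H]^{n-2} = 0$.
\end{lem}
\begin{proof}
  We may assume that $\sU \neq \sF$, and we omit the factor $[H]^{n-2}$. Both
  $\sU$ and $\sQ := (\sF/\sU)^{**}$ are reflexive and semistable of slope zero.
  Each of them satisfies
  \[
    \hch_2 \leq \frac{\hc_1^{\,2}}{2 \cdot \rank} \leq 0,
  \]
  by the Bogomolov-Gieseker inequality, \cite[Lem.~2.5]{Kaw92} and
  \cite[Sect.~2]{LT18}, and by the Hodge index theorem on $S$. On the
  uniformising charts of $S$, the associated bundles form an exact sequence
  $0 \to \sU \to \sF \to \sQ$ whose last map has a cokernel of finite length.
  Such a cokernel has non-negative $\hch_2$. Hence
  $0 = \hch_2(\sF) \leq \hch_2(\sU) + \hch_2(\sQ)$, and both summands vanish.
\end{proof}

\subsection{Flat sheaves}

A locally free sheaf on a connected complex manifold is \emph{unitary flat} if it
comes from a unitary representation of the fundamental group, its
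\emph{monodromy}. It is \emph{projectively flat} if its projectivisation comes
from a projective representation. The next theorem is the klt form of the
correspondence of Donaldson, Uhlenbeck-Yau and Simpson. It concerns arbitrary
sheaves, and both parts already underlie \cite{GKP21}.

\begin{thm}[Criteria for flatness]\label{thm:flat}
  Let $\sF$ be a reflexive sheaf of rank $r$ on $X$.
  \begin{enumerate}
  \item\label{il:pf} If $\sF$ is semistable and
    $\frac{r-1}{2r} \cdot \hc_1(\sF)^2 \cdot [H]^{n-2} = \hc_2(\sF) \cdot
    [H]^{n-2}$, then $\sF|_{X_{\reg}}$ is locally free and projectively flat.
  \item\label{il:uf} If $\sF$ is stable of slope zero and
    $\hch_2(\sF) \cdot [H]^{n-2} = 0$, then $\sF|_{X_{\reg}}$ is locally free and
    unitary flat, with irreducible monodromy. \qed
  \end{enumerate}
\end{thm}

\begin{rem}[References]
  For klt varieties, the setting in which the arguments of \cite{GKP21} take
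  place, Item~(\ref{il:uf}) is \cite[Thm.~1.1]{LT18}, and Item~(\ref{il:pf})
  comes from the first part of \cite[Thm.~1.4]{LT18}, applied to the
  endomorphism sheaf of $\sF$. Lu and Taji note in their introduction that these
  results use neither maximally quasi-\'etale covers nor the Lipman-Zariski
  conjecture. Our comparison of ingredients refers to this setting. For
  arbitrary klt spaces, Item~(\ref{il:pf}) is \cite[Prop.~1.6]{GKP22} and
  Item~(\ref{il:uf}) is \cite[Thm.~1.2]{GKPT20} with vanishing Higgs field.
\end{rem}

\subsection{Crystallographic groups}

We use Bieberbach's theorem in the following form.

\begin{fact}[{Bieberbach, \cite[Sect.~7.5]{Rat06}}]\label{fact:bieberbach}
  Let $\Gamma$ be a discrete group of isometries of a Euclidean space $V$ such
  that $V/\Gamma$ has finite volume. Then the translations in $\Gamma$ form a
  lattice of full rank in $V$, which is normal and of finite index in
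  $\Gamma$. \qed
\end{fact}

\subsection{The maximum principle}

Since $X_{\sing}$ has codimension at least two, plurisubharmonic functions on
$X_{\reg}$ are controlled by their values away from it.

\begin{lem}[Maximum principle]\label{lem:max}
  Let $B \subseteq X$ be an open neighbourhood of a point $x_0 \in X$. Then there
  are an open neighbourhood $B' \subseteq B$ of $x_0$ and a compact set
  $K \subset B_{\reg}$ such that every continuous plurisubharmonic function
  $\varphi$ on $B_{\reg}$ satisfies
  \[
    \sup_{B'_{\reg}} \varphi \leq \max_K \varphi.
  \]
  In particular, continuous plurisubharmonic functions on $X_{\reg}$ are
  constant.
\end{lem}
\begin{proof}
  Choose a closed coordinate ball $\bB \subset \bP^N$ centred at $x_0$, with
  $\bB \cap X \subset B$. We consider linear subspaces $L \subset \bP^N$ of
  codimension $n-1$. As $\dim X_{\sing} \leq n-2$, a general $L$ through a given
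  point $x$ does not meet $X_{\sing} \setminus \{x\}$. Take such a subspace $L_0$
  through $x_0$, and a compact neighbourhood $W$ of $L_0$ in the Grassmannian
  whose members all miss $\partial\bB \cap X_{\sing}$. The set
  $K := \bigcup_{L \in W} L \cap X \cap \partial\bB$ is then compact and
  contained in $B_{\reg}$.

  Every $x \in X_{\reg}$ close enough to $x_0$ lies on some $L$ in the interior
  of $W$. Moving $L$ slightly while keeping $x$ on it, we arrange that
  $L \cap X_{\sing} = \emptyset$. Since $L \cap X$ has positive dimension at each
  of its points, the maximum principle on $L \cap X \cap \bB$ gives
  $\varphi(x) \leq \max_K \varphi$.

  For the last assertion, take $B = X$ and cover $X$ by finitely many of the sets
  $B'$. This shows that $\varphi$ attains its maximum on the connected manifold
  $X_{\reg}$.
\end{proof}

\section{Projective flatness}\label{sec:proj}

A connection on the tangent bundle has a torsion tensor. The trace of that tensor
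removes the scalar ambiguity in a projectively flat structure.

\begin{prop}[{Druel, \cite[Thm.~1.4]{Dru26}}]\label{prop:conn}
  Let $M$ be a complex manifold of dimension $n \geq 2$. If $\sT_M$ is
  projectively flat, then it admits a holomorphic connection.
\end{prop}
\begin{proof}
  There are local frames of $\sT_M$ whose transition matrices are products of a
  function and a constant matrix. Let $\nabla^a$ be the connection for which the
  $a$-th frame is parallel. On overlaps,
  $\nabla^a - \nabla^b = \beta_{ab} \otimes \Id$ for holomorphic $1$-forms
  $\beta_{ab}$. The torsion tensors therefore satisfy
  \[
    T^a(v,w) - T^b(v,w) = \beta_{ab}(v) \cdot w - \beta_{ab}(w) \cdot v.
  \]
  Let $t^a(v)$ be the trace of $w \mapsto T^a(v,w)$. Then
  $t^a - t^b = (n-1) \cdot \beta_{ab}$, so the connections
  $\nabla^a - \frac{1}{n-1} \cdot t^a \otimes \Id$ glue.
\end{proof}

\section{Proof of Theorem~\ref*{thm:unitary}}

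Fix an embedding $X \subseteq \bP^N$ and write $M := X_{\reg}$. Let $\theta$ be
the Fubini-Study form, scaled so that lines have area one. It gives a Hermitian
product $\langle a,b \rangle := -i \cdot \theta(a,\bar b)$ on vectors of type
$(1,0)$, with norm $\|\cdot\|$. A flat metric on the canonical bundle $\omega_M$
defines a volume form $\mu$ on $M$, locally equal to
$i^{n^2} s \wedge \bar s$ for a flat section $s$ of length one. The divergence of
a complex vector field $\xi$ is defined by $L_\xi \mu = (\dv \xi) \cdot \mu$. It
is holomorphic if $\xi$ is.

Let $0 \neq \sU \subseteq \sT_M$ be a unitary flat subsheaf, and let
$p : \wM \to M$ be the universal cover. The flat sections of $p^*\sU$ form a
Hermitian vector space $(V,|\cdot|)$ of holomorphic vector fields on $\wM$, on
which the deck transformations act unitarily. Choose an orthonormal basis
$u_1, \dots, u_r$, and write $V_R \subset V$ for the open ball of radius $R$
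about the origin. We identify objects on $M$ with their pull-backs to $\wM$.
Expressions in the $u_j$ that do not depend on the choice of orthonormal basis
descend to $M$, and we use this without further comment.

\subsection*{Step 1: Bounds}

\begin{claim}[Finite volume and bounded speed]\label{claim:bound}
  The volume $\mu(M)$ is finite. The functions $\tau := \sum_j \|u_j\|^2$ and
  $\sum_{j,k} \|[u_j,u_k]\|^2$ are bounded on $M$.
\end{claim}
\begin{proof}
  As $X$ is compact, it suffices to argue near a point $x_0 \in X$. Choose
  $\Delta \geq 0$ such that $(X,\Delta)$ is klt, and a generator $\sigma$ of
  $\sO_X(m(K_X+\Delta))$ near $x_0$, for a suitable $m > 0$. View $\sigma$ as a
  meromorphic $m$-canonical form. The measure
  $\nu := |\sigma \wedge \bar\sigma|^{1/m}$ is finite near $x_0$: on a log
  resolution its density is locally comparable to $\prod |z_l|^{2a_l}$, where
  the discrepancies $a_l$ exceed $-1$. In terms of the flat metric,
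  $\mu = |\sigma^{-1}|^{2/m} \cdot \nu$. Since $\Delta$ is effective,
  $\sigma^{-1}$ is a holomorphic section of $\omega_M^{-m}$. Its norm is thus
  plurisubharmonic, and bounded near $x_0$ by Lemma~\ref{lem:max}.

  Next, let $f = (f_1, \dots, f_N)$ be affine coordinates on $\bP^N$ at $x_0$.
  Near $x_0$, the two functions in the claim are comparable to
  $\sum_{j,l} |u_j f_l|^2$ and $\sum_{j,k,l} |[u_j,u_k] f_l|^2$. These are
  plurisubharmonic, so Lemma~\ref{lem:max} applies again.
\end{proof}

\subsection*{Step 2: Integration by parts}

\begin{claim}[Divergence theorem]\label{claim:stokes}
  All elements of $V$ have divergence zero. If $\xi = \sum_j a_j u_j$ is a smooth
  section of $\sU$ over $M$ such that $\sum_j |a_j|^2$ and $\re \dv \xi$ are
  bounded, then $\int_M \re \dv \xi \, d\mu = 0$.
\end{claim}
\begin{proof}
  The functions $\delta_j := \dv u_j$ are holomorphic. By Lemma~\ref{lem:max},
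  $c := \sum_j |\delta_j|^2$ is constant. Applying $\partial\bar\partial$, we see
  that each $\delta_j$ is constant. Hence $\sum_j \bar\delta_j u_j$ is a
  holomorphic vector field on $M$, of divergence $c$. By normality it extends to
  an element of $H^0(X,\sT_X)$, the Lie algebra of $\Aut(X)$. Its real flow
  preserves $M$ and multiplies $\mu$ by $e^{2ct}$. Since $\mu(M)$ is finite,
  $c = 0$.

  For the second assertion we use a standard cut-off. Choose homogeneous
  polynomials $s_l$ of a common degree $d$ whose zero set in $X$ is $X_{\sing}$,
  and put $\psi := \log \bigl( \sum_l |s_l(z)|^2 / |z|^{2d} \bigr)$. The sets
  $\{\psi \geq -k\} \subseteq M$ are compact, and $i\partial\bar\partial\psi$ is
  bounded below by a constant multiple of $\theta$. Since $\tau$ is bounded,
  $\sum_j u_j \bar u_j \psi \geq -C$ for some $C > 0$. Let $g : \bR \to [0,1]$ be
  smooth, zero on $(-\infty,-2]$ and one on $[-1,\infty)$, with
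  $0 \leq g' \leq 2$. The functions $\chi_k := g(\psi/k)$ have compact support
  and tend to $1$ pointwise. Moreover,
  \begin{align*}
    \int_M \sum_j |u_j \chi_k|^2 \, d\mu
    & \leq \frac{2}{k} \int_M \sum_j (u_j \chi_k)(\bar u_j \psi) \, d\mu \\
    & = -\frac{2}{k} \int_M \chi_k \sum_j u_j \bar u_j \psi \, d\mu
      \;\leq\; \frac{2C}{k} \cdot \mu(M).
  \end{align*}
  By the Cauchy-Schwarz inequality,
  $\int_M \chi_k \dv \xi \, d\mu = -\int_M \xi(\chi_k) \, d\mu$ tends to zero.
  Take real parts and use dominated convergence.
\end{proof}

\begin{claim}[Commutativity]\label{claim:commute}
  The vector fields in $V$ commute.
\end{claim}
\begin{proof}
  For holomorphic vector fields $u,v,w$, the equation $d\theta(u,v,\bar w) = 0$
  reads
  $\langle [u,v],w \rangle = u\langle v,w \rangle - v\langle u,w \rangle$. The
  section $\xi := \sum_{j,k} \langle u_k, [u_j,u_k] \rangle \cdot u_j$ therefore
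  satisfies
  \[
    2 \cdot \dv \xi = \sum_{j,k} \|[u_j,u_k]\|^2.
  \]
  By Claims~\ref{claim:bound} and \ref{claim:stokes}, the integral of this
  function vanishes.
\end{proof}

\subsection*{Step 3: Flowing through the singularities}

Write $e^v$ for the time-one flow of $v \in V$. The map $\Phi(x,v) := p(e^v x)$ is
defined and holomorphic near $\wM \times \{0\}$. It satisfies
\begin{equation}\label{eq:rules}
  \Phi(\gamma x, \gamma_* v) = \Phi(x,v) \quad\text{and}\quad
  \Phi(e^w x, v) = \Phi(x, v+w)
\end{equation}
for deck transformations $\gamma$ and small $v, w \in V$, the latter by
Claim~\ref{claim:commute}. Since $\gamma_*$ is unitary, the meaning of ``small''
is uniform as long as $p(x)$ stays in a compact subset of $M$.

\begin{claim}[Extension of the flow]\label{claim:flow}
  The map $\Phi$ extends to a holomorphic map $\Phi : \wM \times V \to X$. If
  $\Phi(x,v) \in M$, then there exists $y \in \wM$ such that
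  \begin{equation}\label{eq:restart}
    \Phi(x, v+w) = \Phi(y,w) \quad \text{for all } w \in V.
  \end{equation}
\end{claim}
\begin{proof}
  We first extend $\Phi$ to $\wM \times V_\varepsilon$, for some
  $\varepsilon > 0$. Let $x_0 \in X$, let $B \subseteq \bC^N$ be a standard affine
  chart of $X$ containing $x_0$, with coordinates $f = (f_1, \dots, f_N)$, and
  take $B'$ and $K$ from Lemma~\ref{lem:max}. For $p(x) \in B_{\reg}$ and small
  $v$, Taylor's formula gives
  \begin{equation}\label{eq:taylor}
    f\bigl(\Phi(x,v)\bigr) = \sum_{k \geq 0} \frac{(v^k f)(x)}{k!}.
  \end{equation}
  The functions $\varphi_k := \max_{|v| = 1} |v^k f| / k!$ descend to $B_{\reg}$,
  where they are continuous and plurisubharmonic. Cauchy's estimates provide
  $C, \varepsilon > 0$ such that $\varphi_k \leq C \varepsilon^{-k}$ on the
  compact set $K$, for all $k$. By Lemma~\ref{lem:max}, the same bounds hold on
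  $B'_{\reg}$. The series \eqref{eq:taylor} hence defines a holomorphic map on
  $p^{-1}(B'_{\reg}) \times V_\varepsilon$, with values in $B$ by the identity
  theorem. Finitely many of the sets $B'$ cover $X$. Taking the smallest of the
  corresponding numbers $\varepsilon$, we obtain the desired extension.

  Now suppose that $\Phi$ has been extended to $\wM \times V_R$, where
  $R \geq \varepsilon$. Given $x \in \wM$, the set
  $D_x := \{ v \in V_R \mid \Phi(x,v) \in M \}$ is the complement of a proper
  analytic subset, so it is dense and connected. Join $0$ to a given $v \in D_x$
  by a path in $D_x$. Its image under $\Phi(x,\cdot)$ is a compact subset of $M$.
  Choose a sufficiently fine subdivision $0 = v_0, \dots, v_m = v$ of the path.
  Induction on $l$, using \eqref{eq:rules} and the identity theorem, shows that
  $g_l := e^{v_l - v_{l-1}} \circ \dots \circ e^{v_1 - v_0}$ is defined near $x$
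  and that
  \begin{equation}\label{eq:continue}
    \Phi(x', v_l + w) = \Phi\bigl(g_l(x'), w\bigr)
    \quad \text{for $x'$ near $x$ and $w$ small.}
  \end{equation}
  Indeed, \eqref{eq:continue} places $p(g_l(x))$ on the image of the path, so the
  next flow is defined at $g_l(x)$.

  For $l = m$, the right side of \eqref{eq:continue} extends $\Phi$ to the product
  of a neighbourhood of $x$ with the ball $v + V_\varepsilon$. As each $D_x$ is
  dense, these products cover $\wM \times V_{R+\varepsilon}$. The extensions agree
  on overlaps: if two of the balls meet, their intersection is convex and
  contains the midpoint of their centres, which lies in $V_R$. Iterating, we
  extend $\Phi$ to $\wM \times V$. Equation~\eqref{eq:restart} follows from
  \eqref{eq:continue}, with $y := g_m(x)$.
\end{proof}

By the identity theorem, Equations~\eqref{eq:rules} now hold for all $v \in V$.

\subsection*{Step 4: Averaging, proof of Item~(\ref*{il:split})}

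Assume that the monodromy of $\sU$ is irreducible. Write
$\Phi_v := \Phi(\cdot,v)$, and consider the smooth forms
\[
  \theta_R := \frac{1}{\vol V_R} \int_{V_R} \Phi_v^*\theta \, dv
  \quad\text{and}\quad
  \eta_R := \frac{1}{\vol V_R} \int_{V_R} \int_0^1
  \iota_{v+\bar v}\, \Phi_{tv}^*\theta \, dt \, dv.
\]
By \eqref{eq:rules}, both descend to $M$, and
$(e^w)^* \Phi_v^*\theta = \Phi_{v+w}^*\theta$ locally on $\wM$, for small $w$.
Cartan's formula thus gives $\theta_R - \theta = d\eta_R$. The form $\theta_R$ is
closed, semipositive and of type $(1,1)$. Let
$\tau_R := -i \sum_j \theta_R(u_j,\bar u_j)$ be its trace along $\sU$.

\begin{claim}[Conserved quantities]\label{claim:mass}
  For every $R > 0$, we have $0 \leq \tau_R \leq \sup \tau$ and
  \[
    \int_M \tau_R \, d\mu = \int_M \tau \, d\mu, \qquad
    \int_M \theta_R \wedge \theta^{n-1} = \deg X.
  \]
\end{claim}
\begin{proof}
  Differentiating \eqref{eq:rules} and \eqref{eq:restart} with respect to $w$, we
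  find that $\sum_j \|d\Phi_v(u_j)\|^2 = \tau \circ \Phi_v$ wherever $\Phi_v$
  takes values in $M$. As $\Phi^{-1}(M)$ is dense, the left side is at most
  $\sup \tau$ everywhere. This bounds $\tau_R$, and shows that
  $\xi := -i \sum_j \eta_R(\bar u_j) \cdot u_j$ has bounded coefficients. Since
  $\tau_R - \tau = 2 \re \dv \xi$, the first equation follows from
  Claim~\ref{claim:stokes}.

  By Crofton's formula, $\int_M \theta_R \wedge \theta^{n-1}$ is the mean of
  $\int_{L \cap M} \theta_R$ over all linear subspaces $L \subset \bP^N$ of
  codimension $n-1$. For general $L$, the intersection $L \cap X$ is a smooth
  compact curve contained in $M$. As $\theta_R - \theta$ is exact, the integral
  of $\theta_R$ over this curve equals $\deg X$.
\end{proof}

Having bounded mass, the forms $\theta_R$ converge weakly to a closed positive
$(1,1)$-current $\Theta$ on $M$, along some sequence $R \to \infty$.

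\begin{claim}[Invariance of the limit]\label{claim:inv}
  For every $u \in V$, we have $L_{\bar u} \Theta = 0$ on $\wM$.
\end{claim}
\begin{proof}
  Set $c_R := \vol V_{R+1} / \vol V_R$. The form $c_R \theta_{R+1} - \theta_R$ is
  semipositive, and its mass $(c_R - 1) \cdot \deg X$ tends to zero. Hence
  $c_R \theta_{R+1}$ also converges to $\Theta$. For small $w \in V$, the
  inclusion $w + V_R \subseteq V_{R+1}$ gives
  $(e^w)^* \theta_R \leq c_R \theta_{R+1}$, locally on $\wM$. In the limit,
  $(e^w)^* \Theta \leq \Theta$. The same holds for $-w$, so we have equality.
  Thus $L_{w + \bar w} \Theta = 0$ for all $w \in V$. Apply this to $w = u$ and
  $w = iu$.
\end{proof}

By Claim~\ref{claim:inv} and Cartan's formula, the $(1,0)$-currents
$\alpha_j := i \cdot \iota_{\bar u_j} \Theta$ are closed. They are therefore
holomorphic $1$-forms, and define a holomorphic morphism
\[
  \alpha := \sum_j \alpha_j \otimes u_j : \sT_M \to \sU.
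\]
The matrix of $\alpha|_{\sU}$ has entries
$\alpha_j(u_k) = -i \cdot \Theta(u_k,\bar u_j)$. It is both holomorphic and
Hermitian, hence constant. It commutes with the monodromy, so
$\alpha|_{\sU} = \lambda \cdot \Id$ by Schur's lemma. Its trace $r\lambda$ is the
weak limit of the functions $\tau_R$. These are uniformly bounded and $\mu$ is
finite, so Claim~\ref{claim:mass} yields
\[
  r\lambda \cdot \mu(M) = \int_M \tau \, d\mu > 0.
\]
Thus $\lambda^{-1}\alpha$ is a projection onto $\sU$, which proves
Item~(\ref{il:split}).

\subsection*{Step 5: Uniformisation, proof of Item~(\ref*{il:torus})}

Take $\sU = \sT_M$, so that $\dim V = n$, and equip $\omega_M$ with the metric
induced by the flat metric of $\sT_M$. Fix $x \in \wM$ and set
\[
  E := \Phi(x,\cdot) : V \to X \quad\text{and}\quad D := E^{-1}(M).
\]
The set $D$ contains $0$, and its complement is a proper analytic subset of $V$.
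By \eqref{eq:restart}, the map $E|_D$ is locally biholomorphic, and isometric for
the flat metric on $M$. Let $\Gamma$ be the group of affine unitary
transformations $g$ of $V$ with $E \circ g = E$. Since $E|_D$ is locally
injective, $\Gamma$ is discrete and acts freely on $D$.

The fibres of $E|_D$ are exactly the $\Gamma$-orbits. To see this, suppose that
$E(v) = E(v') \in M$, and let $y, y' \in \wM$ be the points given by
\eqref{eq:restart}. Then $p(y) = p(y')$, so $y' = \gamma y$ for a deck
transformation $\gamma$. By \eqref{eq:rules}, we have
$E(v' + \gamma_* w) = E(v + w)$ for all $w \in V$. The map
$v + w \mapsto v' + \gamma_* w$ is thus an element of $\Gamma$ that sends $v$ to
$v'$.

It follows that $D/\Gamma$ is isometric to an open subset of $M$. By
Claim~\ref{claim:bound}, the volume of $V/\Gamma$ is finite.
Fact~\ref{fact:bieberbach} shows that the translations in $\Gamma$ form a lattice
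$\Lambda$ of full rank and that $G := \Gamma/\Lambda$ is finite. The map $E$
descends to a $G$-invariant holomorphic map $q : A \to X$ on the compact torus
$A := V/\Lambda$. Its image is analytic and contains an open set, so $q$ is
surjective.

The form $q^*\theta$ is semipositive, and positive at the origin. Its average over
all translations is a K\"ahler form in the same cohomology class. Hence
$q^*\sO_X(1)$ is ample, so $A$ is an Abelian variety and $q$ is finite. As $q$ is
\'etale over $M$, it is quasi-\'etale. Finally, $A/G \to X$ is finite and
bijective over $M$, hence an isomorphism because $X$ is normal. This completes the
proof of Theorem~\ref{thm:unitary}. \qed

\section{Proof of Theorem~\ref*{thm:main}}

Let $X$ and $H$ be as in Theorem~\ref{thm:main}. Being dual to $\Omega^{[1]}_X$,
the sheaf $\sT_X$ is semistable and satisfies the same Chern class
equation~\eqref{eq:BG}.

\subsection*{Step 1: Chern numbers}

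By Theorem~\ref{thm:flat}(\ref{il:pf}) and Proposition~\ref{prop:conn}, the bundle
$\sT_{X_{\reg}}$ has a holomorphic connection. So does $\omega_{X_{\reg}}$, which
therefore has degree zero on every smooth compact curve in $X_{\reg}$.

Let $S$ be the surface of Section~\ref{ssec:chern}, and let $D$ be a Weil divisor
on $S$ that represents $\omega_X$ on $S \cap X_{\reg}$. Since $S \cap X_{\sing}$
is finite, every very ample linear system on $S$ has a smooth member contained in
$X_{\reg}$. The $\bQ$-Cartier divisor $D$ thus has intersection number zero with
all very ample divisors, and hence with all $\bQ$-Cartier divisors. In particular,
$D \cdot H|_S = D^2 = 0$. Together with \eqref{eq:BG}, this gives
\[
  \hc_1(\sT_X) \cdot [H]^{n-1} = \hc_1(\sT_X)^2 \cdot [H]^{n-2}
  = \hch_2(\sT_X) \cdot [H]^{n-2} = 0.
\]
Theorem~\ref{thm:flat}(\ref{il:uf}) now applies to the rank-one sheaf $\omega_X$
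and shows that $\omega_{X_{\reg}}$ is unitary flat. We are therefore in the
setting of Theorem~\ref{thm:unitary}.

\subsection*{Step 2: Splitting the tangent sheaf}

\begin{claim}\label{claim:summand}
  Every saturated stable subsheaf $\sU \subseteq \sT_X$ of slope zero is unitary
  flat on $X_{\reg}$, and there is a projection $\sT_X \to \sU$.
\end{claim}
\begin{proof}
  By Lemma~\ref{lem:sub} and Theorem~\ref{thm:flat}(\ref{il:uf}), the sheaf
  $\sU|_{X_{\reg}}$ is unitary flat with irreducible monodromy.
  Theorem~\ref{thm:unitary}(\ref{il:split}) gives a holomorphic projection over
  $X_{\reg}$. It extends to $X$ because both sheaves are reflexive, and it is
  algebraic by GAGA.
\end{proof}

\subsection*{Step 3: End of proof}

Choose a decomposition $\sT_X = \sU_1 \oplus \dots \oplus \sU_k \oplus \sG$ in
which the $\sU_j$ are stable of slope zero and $k \geq 0$ is maximal. Suppose that
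$\sG \neq 0$. Then $\sG$ is semistable of slope zero. Among its non-zero saturated
subsheaves of slope zero, take one of minimal rank, say $\sU$. This sheaf is
stable and saturated in $\sT_X$. Restricting the projection of
Claim~\ref{claim:summand} to $\sG$, we split $\sU$ off from $\sG$, contrary to the
maximality of $k$.

Hence $\sG = 0$, and Claim~\ref{claim:summand} shows that $\sT_{X_{\reg}}$ is
unitary flat. Theorem~\ref{thm:main} now follows from
Theorem~\ref{thm:unitary}(\ref{il:torus}). \qed

\end{document}
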